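# On the existence of new chiral anomalies in Lorentz-breaking theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when Lorentz breaking can produce a chiral anomaly with no counterpart in the Lorentz-invariant theory. We allow fermionic operators of any dimension, with position-dependent coefficients, subject to a weighted ellipticity condition. The Fujikawa density is obtained exactly in these coefficients, up to the divergence of a gauge-invariant current. It is fixed by closed forms $\Omega_{2k}$ on the manifold of coefficients, which give necessary and sufficient conditions for the cancellation of the Abelian gauge anomaly. For $n$ Weyl flavors without higher time derivatives, operators of dimension five or six can make $\Omega_{2k}$, $k\geq1$, nontrivial precisely when $k\le n-1$. From dimension seven on, the condition is $k\le 2n-2$. A single flavor thus has no new local anomaly, but it can have a global $\mathbb Z_2$ anomaly, which first occurs at dimension six.

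## I. INTRODUCTION

Anomalies are among the few quantum effects that can be calculated exactly, and their cancellation restricts the fermion content of any gauge theory. The best known is the Adler-Bell-Jackiw (ABJ) anomaly [1], which Fujikawa traced to the path-integral measure [2]. There are also global anomalies [3], and anomalies tied to the topology of a manifold of scalar fields or couplings [4, 5].

The Standard Model Extension (SME) [6] and its nonminimal versions [7] contain fermionic operators of every dimension, whose coefficients become functions of position if the symmetry is broken spontaneously. Can these operators generate anomalies of their own? In the minimal SME with constant coefficients they do not [8, 9]. Baêta Scarpelli, Mariz, Nascimento and Petrov [10] included two dimension-five couplings, found additional terms in the Fujikawa Jacobian, and proposed additional cancellation conditions. They left open the case of higher-rank tensors and higher derivatives.

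Several parts of the problem are now understood. In effective field theory, higher-dimensional operators contribute only removable terms [11, 12]. Higher derivatives were treated exactly for Lifshitz fermions [13], and by Yee and Yi [14] for operators $\gamma^\mu\mathcal P_\mu(-iD)$, whose anomaly is the ABJ one times a winding number. Xavier and Zubkov [15] obtained the same factor in the integrated anomaly of elliptic operators whose position dependence can be deformed away. The work closest to ours is that of Zubkov [16]. He dropped this hypothesis, showed that the integrated anomaly then acquires a background term and a mixed term, and also discussed anisotropic scaling. Related structures occur in phase-space response theory [17]. To our knowledge, it has not been determined which Lorentz-breaking operators can actually make such terms nontrivial.

Here we answer this question for operators that are elliptic with respect to some weighting of the momenta. We first derive the anomaly as a local identity, whose integral contains the terms of [14–16], and decide exactly when its Abelian terms can be removed. Our main result is then a sharp classification by number of flavors and operator dimension, with an explicit model in every allowed case. Finally, we find a global anomaly which occurs for a single flavor. The local calculation adapts Fedosov's algebraic treatment of the index [18] and the classical reduction to twisted Dirac operators [19]. The new anomalies are of the sigma-model type introduced in [4].

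Section II defines the model, and section III contains the Fujikawa calculation. Counterterms are studied in section IV, the classification is proved in section V, and global anomalies are treated in section VI. Section VII discusses the results and their limits.

## II. THE MODEL

We work in Euclidean space with $n$ left-handed two-component spinors, or flavors, in the same irreducible representation $R$ of a compact gauge group. Right-handed fields enter through their charge conjugates. Masses, which break the chiral symmetry classically, are omitted. The Lagrangian is

$$
\mathcal L=\bar\psi D\psi,\qquad D=\sum_\beta C_\beta\,\Pi_1^{\beta_1}\cdots\Pi_4^{\beta_4},\qquad \Pi_\mu=-i\partial_\mu-A_\mu, \tag{1}
$$

where the sum is finite and $[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. The Lorentz-invariant theory has $D=w(\Pi)$, with

$$
w(p)=ip_4+\boldsymbol\sigma\cdot\mathbf p. \tag{2}
$$

The Lorentz-breaking parameters are collected in a gauge-singlet field $\phi(x)$ with values in a compact connected manifold $X$, possibly with boundary. For fixed constant coefficients $X$ is a point, while for spontaneous breaking it is the vacuum manifold. The matrices $C_\beta$ depend smoothly on $\phi$. They are arbitrary gauge-covariant polynomials in $F_{\mu\nu}$, its covariant derivatives and the derivatives of $\phi$.

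We assume *weighted ellipticity*. This means that there are positive integers $z_1,\dots,z_4$ such that all terms obey $\sum_\mu\beta_\mu/z_\mu\le1$, the coefficients of the terms attaining equality depend only on $\phi$, and the $2n\times2n$ matrix

$$
\Gamma(\phi,p)=\sum_{\sum_\mu\beta_\mu/z_\mu=1}C_\beta(\phi)\,p^\beta \tag{3}
$$

is invertible for real $p\neq0$. This is the setting of weighted power counting [20], and it makes the Fujikawa regulator suppress all large momenta. If the operators have mass dimension at most $d$, then $z_\mu\le d-3$. The model studied in [10] has $z_\mu=1$, and its nonminimal couplings do not enter $\Gamma$.

Higher time derivatives generally bring ghosts. We therefore single out the *Hamiltonian* models, in which $z_4=1$ and

$$
\Gamma=ip_4+h(\phi,\mathbf p),\qquad h=h^\dagger. \tag{4}
$$

Let us describe the topological data in $\Gamma$, using standard facts on vector bundles [21]. Its restriction to $|p|=1$ defines an element of $K^{-1}(X\times S^3)$, the group of stable homotopy classes of invertible matrix functions. By Bott periodicity, there is a unique decomposition

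$$
[\Gamma]=[\Gamma']+\xi\cdot[w],\qquad [\Gamma']\in K^{-1}(X),\quad \xi\in K^0(X). \tag{5}
$$

Here $\Gamma'$ is independent of $p$, and $\xi$ is a formal difference of vector bundles over $X$. If $\xi$ is the image of a projector $P(\phi)$, the product $\xi\cdot[w]$ is represented by $P\otimes w+(1-P)\otimes1$.

Since the Chern character is multiplicative, its component $\mathrm{ch}_k(\xi)$ is represented by the closed $2k$-form on $X$

$$
\Omega_{2k}=\frac{(k+1)!}{4\pi^2(2\pi i)^k(2k+3)!}\int_{S^3}\mathrm{tr}\,(\Gamma^{-1}\mathrm d\Gamma)^{2k+3}, \tag{6}
$$

where $\mathrm d$ acts on both $\phi$ and $p$. The integer $N=\Omega_0$ is the usual winding number, equal to one for $w$. We use the same notation for a form on $X$ and for its pullback by $\phi(x)$.

## III. THE LOCAL ANOMALY IN THE FUJIKAWA APPROACH

Under $\psi\to e^{i\alpha(x)}\psi$, $\bar\psi\to\bar\psi e^{-i\alpha(x)}$, the measure is multiplied by $\exp(-i\int\alpha\mathcal A)$, with

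$$
\mathcal A(x)=\mathrm{tr}\,\langle x|e^{-D^\dagger D/\Lambda^2}-e^{-DD^\dagger/\Lambda^2}|x\rangle. \tag{7}
$$

As usual in this method, (7) is defined by evaluating it on plane waves and expanding in derivatives. We assign degree one to $A_\mu$ and to each derivative acting on an external field. No expansion is made in $\phi$ itself.

An expression is called *local* if, in each degree, it is a polynomial in $A$ and the derivatives of $A$ and $\phi$, with coefficients smooth on $X$. We write $\simeq$ for equality up to $\partial_\mu K^\mu$, with $K^\mu$ local, gauge invariant and possibly dependent on $\Lambda$. Such a term is absorbed in the definition of the current. Identifying densities with four-forms, with $\epsilon^{1234}=1$, we will show that for every $\Lambda$

$$
\mathcal A\simeq\frac{N}{8\pi^2}\,\mathrm{tr}\,F\wedge F+\frac1{2\pi}\,\Omega_2\wedge\mathrm{tr}\,F+(\dim R)\,\Omega_4. \tag{8}
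$$

To prove it, we represent each operator by its action on plane waves, $e^{ipx}\mapsto a(x,p)e^{ipx}$. Composition becomes the associative product

$$
a\star b=\sum_\beta\frac1{\beta!}\,\partial_p^\beta a\,(-i\partial_x)^\beta b. \tag{9}
$$

By a *symbol* we mean a local series $a=\sum_{j\ge0}a_j$, ordered by degree, with two properties. Its coefficients are smooth functions of $(\phi,p)$, polynomially bounded in $p$ together with all their derivatives. It also transforms as $a\to U\star a\star U^{-1}$ under gauge transformations.

Any gauge-singlet matrix $a_0(\phi,p)$ with these bounds is the leading term of a symbol, namely

$$
\widehat{a_0}=\sum_\beta\frac1{\beta!}\,\partial_p^\beta a_0\,(-i\partial_y)^\beta W(x,y)\Big|_{y=x}, \tag{10}
$$

where $W$ is the straight Wilson line, as in the covariant Wigner calculus [15]. Covariance follows from $W\to U(x)WU^{-1}(y)$ and the Leibniz rule.

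A symbol *decays* if its coefficients and their derivatives fall faster than any power of $p$. Decaying symbols form a two-sided ideal. For them, we put $\tau(a)=\int\frac{\mathrm d^4p}{(2\pi)^4}\,\mathrm{tr}\,a$. This density is gauge invariant, since $U\star a\star U^{-1}$ differs from $UaU^{-1}$ by total $p$-derivatives. In the rest of this section, products of symbols are star products.

The first step is cyclicity: if $a$ or $b$ decays, then $\tau(ab)\simeq\tau(ba)$. Indeed, for a scalar function $\alpha(x)$ of compact support, integration by parts in $x$ and $p$ gives $\int\tau(\alpha ba)=\int\tau(a\alpha b)$. Hence

$$
\int\alpha\,\tau([a,b])=\int\tau([\alpha,a]\,b)=\int\sum_{|\beta|\ge1}(\partial^\beta\alpha)\,K_\beta. \tag{11}
$$

Only derivatives of $\alpha$ occur on the right, because of the commutator. The $K_\beta$ are local, and they are gauge invariant because $[\alpha,a]b$ is covariant for every $\alpha$. Thus $\tau([a,b])=\sum_{|\beta|\ge1}(-\partial)^\beta K_\beta\simeq0$, the sum being finite in each degree.

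The second step is deformation invariance. Suppose that the matrix inverse $a_0^{-1}$ exists and is polynomially bounded for $|p|\ge p_*$. Let $\chi(p)$ be a smooth function vanishing for $|p|\le p_*$ and equal to one for $|p|\ge2p_*$, and let $b'=\widehat{\chi a_0^{-1}}$. Then
$$b'a=1-r-\widehat{(1-\chi)},$$
where $r$ has no term of degree zero. Therefore $b=\sum_{j\ge0}r^jb'$ is a left inverse of $a$ modulo decaying symbols. A right inverse is built in the same way, and the two agree modulo the ideal. We can thus define

$$
I(a)=\tau(1-ba)-\tau(1-ab)=\tau([a,b]). \tag{12}
$$

By cyclicity, $I(a)$ is independent of the choice of $b$, up to $\simeq$.

Consider a smooth family $a(t)$ obeying the above bounds uniformly. Differentiating $ba$ shows that $\dot b+b\dot ab$ decays, so that

$$
\frac{\mathrm dI}{\mathrm dt}\simeq\tau\big((1-ab)\dot ab-b\dot a(1-ba)\big)\simeq\tau\big([\,b(1-ab)-(1-ba)b\,]\,\dot a\big)=0. \tag{13}
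$$

The discarded currents are given by (11) and can be integrated over $t$.

Linear interpolation now shows that $I(a)$ depends only on $a_0$ at large $|p|$. There we may replace $p$ by $[(1-t)|p|+tp_*]\,p/|p|$, so only the homotopy class of $a_0$ on $X\times\{|p|=p_*\}$ matters. Every class is realized by a symbol, through (10). Moreover, $I$ is additive under direct sums and vanishes for invertible matrices independent of $p$. It is therefore a homomorphism on $K^{-1}(X\times S^3)$ which annihilates the first term in (5).

The third step identifies $\mathcal A$ with $I(D)$. Let $k_s$ and $\tilde k_s$ solve

$$
\partial_sk_s=-D^\dagger D\,k_s,\qquad\partial_s\tilde k_s=-DD^\dagger\,\tilde k_s,\qquad k_0=\tilde k_0=1. \tag{14}
$$

These are linear ordinary differential equations, solved recursively in the degree. Let $D_0(\phi,p)$ be the degree-zero part of $D$, and let $\varrho=\sum_\mu|p_\mu|^{z_\mu}$. Weighted ellipticity gives $\|\Gamma^{-1}\|\le C/\varrho$ and $D_0-\Gamma=o(\varrho)$. At large $|p|$, Duhamel's formula then bounds every coefficient of $k_s$ and $\tilde k_s$, and each of its derivatives, by a polynomial in $s$ and $|p|$ times $e^{-cs\varrho^2}$. Both are therefore symbols, and they decay for $s>0$.

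Uniqueness of the solutions gives $Dk_s=\tilde k_sD$ and $k_sD^\dagger=D^\dagger\tilde k_s$. Consequently, $b=\int_0^s k_{s'}D^\dagger\,\mathrm ds'$ satisfies
$$bD=1-k_s,\qquad Db=1-\tilde k_s.$$
With $s=\Lambda^{-2}$, we get $\mathcal A=\tau(k_s-\tilde k_s)\simeq I(D)$. On a large sphere, $D_0$ is linearly homotopic to $\Gamma$, so the anomaly depends only on $\xi$.

It remains to evaluate $I$ when $\xi$ is the image of a Hermitian projector $P(\phi)$. We choose $a=Pw(\Pi)P+1-P$. The second block is exactly invertible and does not contribute. The first is the ordinary Weyl operator for a connection with field strength $\mathcal F=F+iP\,\mathrm dP\wedge\mathrm dP$ on $R\otimes\mathrm{Im}\,P$. By the third step, its $I$ is the ordinary Fujikawa density.

The term of degree $j$ in that density is proportional to $\Lambda^{4-j}$. Since $I$ is independent of $\Lambda$ up to $\simeq$, only $j=4$ survives, and the standard result [2] gives

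$$
I(a)\simeq\frac{\mathrm{tr}\,\mathcal F\wedge\mathcal F}{8\pi^2}=\Big[\mathrm{tr}\,e^{F/2\pi}\wedge\mathrm{ch}(\mathrm{Im}\,P)\Big]_4. \tag{15}
$$

Additivity extends this to any $\xi$. Replacing the Chern forms by the cohomologous forms (6) adds only the divergence of a gauge-invariant current. This proves (8).

Only finitely many terms of the discarded current are needed as $\Lambda\to\infty$. Indeed, after the rescaling $p_\mu\to\Lambda^{1/z_\mu}p_\mu$, every term of positive degree in $D/\Lambda$, and every $p$-derivative in (9), carries a negative power of $\Lambda$. The part of $\mathcal A$ of degree $j$ is thus $O(\Lambda^{\sum_\mu1/z_\mu-\varepsilon j})$ for some $\varepsilon>0$.

As a particular case, let $z_\mu=1$ and $\|\Gamma-w\|<|p|$. Linear interpolation gives $\xi=n$, and only the ABJ term remains, whatever the lower-order couplings and their position dependence. This includes the model of [10], where the anomaly was found to be proportional to $\tilde F\wedge\tilde F$, with $\tilde F=eF+\mathrm dB$ and $B_m=g_1a^nF_{nm}+g_2\epsilon_{mnlp}b^nF^{lp}$. The two results agree, because

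$$
\tilde F\wedge\tilde F=e^2F\wedge F+\mathrm d\big[B\wedge(2eF+\mathrm dB)\big] \tag{16}
$$

and $B$ is gauge invariant.

## IV. COUNTERTERMS AND THE CANCELLATION CONDITIONS

We now ask whether anything in (8) can still be removed, taking the gauge group to be $U(1)$. For closed forms $\omega_0,\omega_2,\omega_4$ on $X$, we claim that

$$
\omega_0\,F\wedge F+\omega_2\wedge F+\omega_4\simeq0 \tag{17}
$$

if and only if $\omega_0=0$ and $\omega_2,\omega_4$ are exact.

Sufficiency is immediate. For necessity, we use the following consequence of Takens' theorem on the variational complex [22]. Suppose that a closed four-form $\omega$ on a manifold $Z$ satisfies $\Phi^*\omega=\mathrm dK[\Phi]$ for all maps $\Phi:\mathbb R^4\to Z$, with $K$ a smooth function of $\Phi$ and finitely many derivatives. Then $\omega$ is exact.

A gauge-invariant local current depends on $A$ only through $F$ and its derivatives. We may therefore substitute $F=\mathrm dy^1\wedge\mathrm dy^2+\mathrm dy^3\wedge\mathrm dy^4$, with $y(x)\in T^4$, and apply the theorem to $Z=X\times T^4$. The left side of (17) is then exact on $Z$, and the Künneth formula proves the claim.

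Consider several species with charges $Q_i$, so that $A\to Q_iA$ in (1). The covariantly regularized gauge current $J^\mu$ has divergence proportional to $\mathcal G=\sum_iQ_i\mathcal A_i$. Following [23], the $A$-dependent effective action is $\int_0^1\mathrm dt\int A_\mu J^\mu[tA]$. Its gauge variation is proportional to

$$
\int\alpha\,\mathcal G_c,\qquad\mathcal G_c=\int_0^1\mathrm dt\,\mathcal G[tA]. \tag{18}
$$

*A local counterterm cancels this variation if and only if*

$$
\sum_iQ_i^3N_i=0,\qquad\sum_iQ_i^2\,[\Omega_2^{(i)}]=0,\qquad\sum_iQ_i\,[\Omega_4^{(i)}]=0, \tag{19}
$$

*where the brackets denote de Rham classes on $X$.*

Indeed, any part $\partial_\mu K^\mu$ of $\mathcal G$, with $K^\mu$ gauge invariant, contributes to (18) the variation of $-\int_0^1\mathrm dt\int A_\mu K^\mu[tA]$. Together with (8), this proves sufficiency. It also reduces necessity to the case $\mathcal G=\sum_{j=0}^2\omega_{4-2j}\wedge F^j$.

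Suppose that (18) is then the gauge variation of a local functional $S$, and define a three-form $\mathcal J$ by $\delta S=\int\mathcal J\wedge\delta A$. Taking $\delta A=\mathrm d\alpha$, and then commuting a gauge variation with a general one, we find
$$
\mathrm d\mathcal J=\sum_{j\ge0}\frac{\omega_{4-2j}\wedge F^j}{j+1},\qquad\delta_\alpha\mathcal J=-\mathrm d\alpha\wedge Y,\qquad Y=\sum_{j\ge1}\frac{j}{j+1}\,\omega_{4-2j}\wedge F^{j-1}.
$$
The Bardeen-Zumino combination [24] $\mathcal J+A\wedge Y$ is gauge invariant, and its exterior derivative is $\mathcal G$. The criterion (17) now gives (19).

The first condition is the one expected from [14]. The other two have the same powers of the charges as the conditions $\sum_iQ_i^2G_i=\sum_iQ_iG_i^2=0$ proposed in [10] for the nonminimal couplings $G_i$. Those conditions are unnecessary, in agreement with [11, 12], since the $G_i$ do not enter $\Gamma$. The actual restrictions come from the classes $[\Omega_2]$ and $[\Omega_4]$.

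## V. OPERATORS GENERATING THE NEW ANOMALIES

Since $\Gamma$ is a polynomial matrix of given size and order, it cannot realize arbitrary classes. Let us find which ones occur. From now on, we require the dimension-four Lorentz breaking to be smaller than the usual kinetic term: the part of $D_0$ linear in $p$ differs from $w(p)$ by less than $|p|$ in norm. The result is the following.

*Let $k\ge1$. A Hamiltonian model with $n$ flavors, operators of dimension at most $d$, and $[\Omega_{2k}]\neq0$ exists if and only if*

$$
d\in\{5,6\}\ \text{ and }\ k\le n-1,\qquad\text{or}\qquad d\ge7\ \text{ and }\ k\le2n-2. \tag{20}
$$

*Without the restriction to Hamiltonian models, the condition is $d\ge5$ and $k\le2n-2$.*

The table gives the lowest dimension for each class in Hamiltonian models. It includes $\Omega_6$, whose role is explained in section VI.

| Flavors | $\Omega_2$ | $\Omega_4$ | $\Omega_6$ |
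|---|---|---|---|
| 1 | never | never | never |
| 2 | 5 | 7 | never |
| 3 | 5 | 5 | 7 |
| 4 or more | 5 | 5 | 5 |

We begin with the restrictions valid for all models. If $d\le4$, we have seen that $\xi=n$. Next, the Amitsur-Levitzki theorem [25] states that the antisymmetrized product of $2l$ matrices of size $l\times l$ vanishes. Hence $(\Gamma^{-1}\mathrm d\Gamma)^{4n}=0$, and (6) vanishes identically for $k\ge2n-1$.

To obtain the stronger bound, we express $\xi$ through the eigenvectors of $h$. Let $E_\pm$ be its positive and negative eigenbundles over $X\times S^2$, with projectors $P_\pm$. Let $\eta$ be the positive eigenbundle of $\boldsymbol\sigma\cdot\mathbf p$, and let $V$ be the restriction of $E_+$ to a fixed direction of $\mathbf p$. Since $S^2$ is connected, $V$ is independent of this direction up to isomorphism. Then

$$
[E_+]=[V]+\xi\cdot(\eta-1). \tag{21}
$$

To verify this, note that $ip_4+h$ is invertible for any Hermitian $h$ when $p_4\ne0$. Its homotopy class therefore depends only on $h$ at the equator of $S^3$. With $p_4=\cos\vartheta$, we may deform it to
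$$
i\cos\vartheta+\sin\vartheta\,(P_+-P_-)=ie^{i\vartheta}\big(e^{-2i\vartheta}P_++P_-\big).
$$
The scalar prefactor is null-homotopic. So $[\Gamma]$ is the image of $E_+$ under the map that assigns to a bundle its automorphism $e^{-2i\vartheta}$. This map is $K^0(X)$-linear and sends $\eta$ to $[w]$. It annihilates bundles pulled back from $X$, for which $e^{-2it\vartheta}$ is a homotopy to the identity. Since $1$ and $\eta-1$ form a basis of $K^0(X\times S^2)$ over $K^0(X)$, eq. (21) follows.

Now let $d\le6$, so that $z_1,z_2,z_3\le3$. If all three equal 2, then $h(-\mathbf p)=h(\mathbf p)$. The antipodal map preserves $E_+$ and changes the sign of $\eta-1$. Thus $2\xi=0$, and all $[\Omega_{2k}]$ vanish.

Otherwise, some spatial $z_j$ is odd. On the corresponding axis, $h$ is proportional to $p_j^{z_j}$, so $E_+$ at one end of the axis equals $E_-$ at the other. It follows that

$$
V\oplus V\cong X\times\mathbb C^{2n}. \tag{22}
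$$

Hence $E_+$ has rank $n$, and $\mathrm{ch}\,V=n$. With $u=c_1(\eta)$, eq. (21) becomes $\mathrm{ch}\,E_+=n+u\,\mathrm{ch}\,\xi$. Because $u^2=0$, Newton's identities reduce to

$$
c_{k+1}(E_+)=(-1)^k\,k!\;u\,[\Omega_{2k}]. \tag{23}
$$

Chern classes vanish above the rank, so $[\Omega_{2k}]=0$ for $k\ge n$. This proves all the restrictions.

We turn to the models that saturate them, in which the mass scale $M$ may be arbitrarily large. For dimension five, let $P$ be a rank-one projector in flavor space, so that $X=\mathbb{CP}^{n-1}$. Take $D=i\Pi_4+H$, with

$$
H=\boldsymbol\sigma\cdot\boldsymbol\Pi+\frac1M\Big\{\sigma_+\,\Pi_-\big[P\,\Pi_-+(1-P)\,\Pi_+\big]+\mathrm{h.c.}\Big\}, \tag{24}
$$

where $\Pi_\pm=\Pi_1\pm i\Pi_2$ and $\sigma_+=(\sigma_1+i\sigma_2)/2$. The added term is a flavor-dependent rank-three operator of the kind catalogued in [7].

With $z=(2,2,1,1)$ and $p_\perp^2=p_1^2+p_2^2$, we have
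$$
h=\sigma_3p_3+M^{-1}\big\{\sigma_+[Pp_-^2+(1-P)p_\perp^2]+\mathrm{h.c.}\big\},\qquad h^2=p_3^2+p_\perp^4/M^2,
$$
so weighted ellipticity holds. The winding number is 2 on the tautological line bundle $L=\mathrm{Im}\,P$ and zero on its complement. Thus $E_+\cong(L\otimes\eta^2)\oplus L^\perp$. Since $(\eta-1)^2=0$, eq. (21) gives

$$
\xi=2L,\qquad[\Omega_{2k}]=\frac{2}{k!}\,c_1(L)^k, \tag{25}
$$

which is nonzero for all $k\le n-1$.

The spectrum provides a check. For constant $P$, there are $n$ Weyl nodes at the origin and $n$ more at $\mathbf p=(-M,0,0)$. Of the latter, the node in $L$ has the original chirality, and those in $L^\perp$ have the opposite one. Their sum is $n+L-L^\perp=2L$.

For two flavors of charge $Q$, write $P=(1+\mathbf m\cdot\boldsymbol\tau)/2$, where $\boldsymbol\tau$ are the flavor Pauli matrices and $\mathbf m^2=1$. Representing $c_1(L)$ by $\frac i{2\pi}\mathrm{tr}\,P\,\mathrm dP\wedge\mathrm dP$, we obtain

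$$
\mathcal A\simeq\frac{Q^2}{16\pi^2}\,\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}-\frac{Q}{16\pi^2}\,\epsilon^{\mu\nu\rho\sigma}\,\mathbf m\cdot(\partial_\mu\mathbf m\times\partial_\nu\mathbf m)\,F_{\rho\sigma}. \tag{26}
$$

The first term has exactly its Lorentz-invariant value. The second is independent of $M$ and cannot be removed. In particular, massless two-flavor QED loses gauge invariance if (24) is introduced for the left-handed fields alone, although its charges are vector-like.

To reach $k=2n-2$, spin and flavor must be mixed. Let $X$ be the manifold of isometries $\iota:\mathbb C^2\to\mathbb C^{2n}$ modulo an overall phase. Let $L$ be the line spanned by $\iota$, so that $\mathrm{Im}\,\iota\cong L\otimes\mathbb C^2$. Given weighted elliptic polynomials $\Gamma_2(p)$ and $\Gamma_1(p)$, of sizes $2\times2$ and $1\times1$ and with the same $z_\mu$, put

$$
\Gamma=\iota\,\Gamma_2\,\iota^\dagger+\Gamma_1\,(1-\iota\iota^\dagger). \tag{27}
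$$

Every map $S^3\to\mathbb C\setminus\{0\}$ is null-homotopic. Hence $\xi=NL$, where $N$ is the winding number of $\Gamma_2$.

The unit circle bundle of $L$ is the Stiefel manifold of two-frames in $\mathbb C^{2n}$, which is $(4n-4)$-connected [21]. By the Gysin sequence, multiplication by $c_1(L)$ is injective from $H^{2k-2}(X)$ to $H^{2k}(X)$ whenever $1\le2k-1\le4n-4$. Therefore $c_1(L)^k\neq0$ for all $k\le2n-2$, and we only need $N\ne0$.

If second time derivatives are allowed, we take $\Gamma_2=w^2/M$, $\Gamma_1=p^2/M$ and $D_0=w+\Gamma$. This gives $N=2$ at dimension five.

For a Hamiltonian model, we take $z=(4,4,2,1)$ and

$$
\begin{gathered}
\Gamma_2=ip_4+\frac{\boldsymbol\sigma\cdot\mathbf v}{M^3},\qquad\Gamma_1=ip_4+\frac{M^2p_3^2+p_\perp^4}{M^3},\\
\mathbf v=\big(p_1^4-p_2^4,\;Mp_1p_2p_3,\;M^2p_3^2-p_\perp^4\big),
\end{gathered} \tag{28}
$$

with $D_0=\Gamma+\boldsymbol\sigma\cdot\mathbf p$. The highest dimension is seven.

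In units $M=1$, the equations $v_1=v_3=0$ imply $|v_2|=2p_1^4$, so $\mathbf v$ vanishes only at the origin. The value $(0,2,0)$ has the four preimages $(s_1,s_2,2s_1s_2)$, with $s_1,s_2=\pm1$. They are related by half-turns about the axes, which leave $\mathbf v$ unchanged. At $(1,1,2)$ the Jacobian is
$$
\det\begin{pmatrix}4&-4&0\\2&2&1\\-8&-8&4\end{pmatrix}=128>0.
$$
Thus $N=4$, which completes the proof of the classification.

## VI. CONSIDERATIONS ON GLOBAL ANOMALIES

The forms $\Omega_{2k}$ do not detect torsion in $\xi$. To see its effect, we put the theory on $T^4$ and consider a family of backgrounds $(A,\phi)$ with a compact parameter space. The fermionic integral is a section of the determinant line of the index bundle $\mathrm{Ind}\,D$. A continuous choice of the measure exists only if this line bundle is trivial [4].

The index bundle is that of an ordinary Weyl fermion coupled to $R\otimes\phi^*\xi$. To show this, multiply $D$ by an operator with scalar symbol $(\kappa^2+\sum_\mu p_\mu^{2z_\mu})^{-1/2}$, which is invertible for large $\kappa$. Up to a positive scalar factor, the leading symbol of the product is $\Gamma(\phi,q(p))$. Here $q(p)$ is the point where the curve $(t^{1/z_\mu}p_\mu)$, $t>0$, meets the unit sphere.

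This symbol belongs to Hörmander's class $S^0_{\rho,0}$, with $\rho=\min z_\mu/\max z_\mu>0$. Operators of this class on the torus are bounded, and their products correspond to products of symbols modulo compact operators [26]. The components of $q(p)$ and $p/|p|$ have the same signs, so the segment joining them stays away from zero. After normalization, it gives a homotopy of Fredholm families ending at the classical symbol $\Gamma(\phi,p/|p|)$. The assertion now follows from (5) and the families index theorem [27].

That theorem also gives the real Chern class

$$
c_1(\det\mathrm{Ind}\,D)=\int_{T^4}\Big[\frac{N\,\mathrm{tr}\,F^3}{48\pi^3}+\frac{\Omega_2\wedge\mathrm{tr}\,F^2}{8\pi^2}+\frac{\Omega_4\wedge\mathrm{tr}\,F}{2\pi}+(\dim R)\,\Omega_6\Big], \tag{29}
$$

where the forms now have components along the parameters. So $\Omega_6$ describes an anomaly present even without a gauge field.

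This anomaly does occur in the models of section V with $[\Omega_6]\ne0$. There the circle bundle of $L$ is at least 6-connected, so every line bundle over $T^2\times T^4$ is a pullback of $L$. Choosing one with $c_1^3\neq0$ gives a two-parameter family for which (29) is nonzero.

For a single flavor, we can determine $\xi$ including its torsion.

*In a Hamiltonian model with $n=1$,*

$$
\xi=N-1+\lambda, \tag{30}
$$

*where $\lambda$ is a line bundle whose square is trivial. The bundle $\lambda$ is trivial for $d\le5$, and it can be nontrivial for $d=6$.*

If $E_+$ has rank zero or two, then $\xi=0$ and there is nothing to prove. Otherwise, $E_+$ is pulled back by a map $X\times S^2\to\mathbb{CP}^1$. Line bundles are classified by $c_1$, so $E_+\cong V\otimes\eta^N$, and (21) gives $\xi=NV$. As $V$ is also pulled back from $\mathbb{CP}^1$, we have $(V-1)^2=0$. Therefore $V^N=1+N(V-1)$, which is (30) with $\lambda=V^N$. Finally, $c_1(E_+)^2=0$ in integral cohomology, and its coefficient of $u$ gives $2Nc_1(V)=0$. Thus $\lambda^2$ is trivial.

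Let $d\le5$. If all $z_j=1$, then $\xi=1$. Otherwise, $h$ is invariant under the simultaneous reversal of the momenta with $z_j=2$. If there are one or three of these, the reversal changes the orientation of $S^2$, and $N=0$. If there are two, the map to $\mathbb{CP}^1$ factors through the degree-two quotient of $S^2$ by a half-turn, so $N$ is even. The remaining direction has $z_j=1$, and (22) gives $2c_1(V)=0$. In every case, $\lambda$ is trivial.

For $d=6$, let the Lorentz breaking be described by a director, that is, a spatial unit vector $\mathbf b$ identified with $-\mathbf b$. Then $X=\mathbb{RP}^2$. With any Hermitian ordering, take

$$
H=\boldsymbol\sigma\cdot\boldsymbol\Pi+\frac1{M^2}\,(2b_ib_j-\delta_{ij})\,\sigma_i\,\Pi_j\,\boldsymbol\Pi^2. \tag{31}
$$

Here $z=(3,3,3,1)$ and $h=M^{-2}\mathbf p^2\,(\mathbf b\cdot\boldsymbol\sigma)(\boldsymbol\sigma\cdot\mathbf p)(\mathbf b\cdot\boldsymbol\sigma)$. Its positive eigenvectors are those of $\boldsymbol\sigma\cdot\mathbf p$ multiplied by $\mathbf b\cdot\boldsymbol\sigma$, so they change sign with $\mathbf b$. Hence $N=1$, and $\lambda$ is the complexified tautological line of $\mathbb{RP}^2$. Its Chern class is the nonzero element of $H^2(\mathbb{RP}^2,\mathbb Z)=\mathbb Z_2$.

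The local anomaly of (31) is the ABJ one. Consider, however, the family of constant directors in a fixed gauge field with $\nu=\int\mathrm{tr}\,F\wedge F/8\pi^2$. Then

$$
\mathrm{Ind}\,D=\nu\,\xi,\qquad\det\mathrm{Ind}\,D=\lambda^\nu. \tag{32}
$$

For an integer charge $Q$ and unit fluxes in the $(1,2)$ and $(3,4)$ planes, $\nu=Q^2$. Therefore, if the other fields are Lorentz invariant, the number of odd-charged Weyl fields with the coupling (31) must be even. Massless QED with this coupling for the left-handed electron alone satisfies (19), yet admits no continuous measure over the directors.

## VII. CONCLUDING COMMENTS

Lorentz breaking can generate chiral anomalies that no local counterterm removes. They are controlled by the highest derivatives acting on the fermion, through the class $\xi$. Lower-order couplings to the field strength, including those of [10], only redefine the current. Without higher time derivatives, the first new local anomaly needs two flavors and dimension five, while a single flavor has a global anomaly starting at dimension six. Neither threshold can be lowered.

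Two ingredients are essential. First, the coefficients must range over a noncontractible manifold, with counterterms required to be smooth on all of it. Second, the inverse propagator must have additional zeros. Indeed, if $\|D_0-w\|<|p|$ on some sphere and $D_0$ is invertible outside it, then $\xi=n$. In the models (24) and (31), the additional zeros lie at momenta of order $M$. An expansion in $1/M$ does not see them, which reconciles our results with [11, 12]. The new conditions thus constrain theories in which the higher derivatives define the ultraviolet behavior, such as those of [20].

We have treated external gauge fields in flat space-time, and the thresholds rely on weighted ellipticity. It remains to study operators outside this class, to prove the sufficiency of the non-Abelian analogues of (19), and to classify the torsion in $\xi$ for several flavors. The coupling to gravity, where the Lorentz-breaking tensors also constrain the tangent bundle, is a further open problem.
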